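\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs,titlesec,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\titleformat{\section}[runin]
  {\normalfont\large\bfseries}{\thesection.}{1em}{}
\titlespacing{\section}{0pt}{1.5ex plus .1ex minus .2ex}{1em}

\title{Limits of dimensions of spherical fusion categories}
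\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\C$ be a spherical fusion category with global dimension $D$. Call $\C$ \emph{mild} if $q^3\nmid D^4$ for every prime $q$ that ramifies in the field generated by the dimensions of its objects. We prove that if $c$ is a limit point of global dimensions of mild categories, then $1/c$ is a cyclotomic number of trace zero. Hence $c$ is not a global dimension, and the global dimensions of mild categories form a discrete set. As an application of the same limit theorem, we show that there are only finitely many mild categories of each rank. No braiding or unitarity is assumed, and the dimension field is allowed to vary.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\C$ be a spherical fusion category over $\mathbb{C}$, let $D:=\dim(\C)$, and let $\KK_1$ be the real abelian number field generated by the dimensions of its simple objects. Two finiteness questions about such categories have been open for twenty years.

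The first, due to P.\ Etingof, D.\ Nikshych and V.\ Ostrik \cite{ENO}, asks whether the set of global dimensions is discrete. The published answers concern small $D$. Ostrik proved that $1$ is isolated among the dimensions of spherical fusion categories \cite{Oremarks}. A.\ Schopieray \cite{Sch} showed that these dimensions have no limit point below $\sqrt5$, by bounding the character sums $\sum_\sigma\chi(\sigma)/\sigma(D)$ in terms of the conductor of $\chi$.

The second, due to Ostrik \cite{Orank2}, asks whether there are finitely many fusion categories of each rank. This is known for weakly integral categories \cite[Proposition 8.38]{ENO}, by the argument of E.\ Landau \cite{Landau}. It is also known for modular categories \cite{BNRW}, now with explicit bounds \cite{Li}, for braided and $G$-crossed braided categories \cite{JMNR}, and in small rank \cite{Orank2,Orank3,DPP}.

The two questions share one difficulty: a formal codegree may stay bounded while one of its Galois conjugates tends to infinity. We show that the limit is then severely restricted, under a local hypothesis at the ramified primes. Since $D$ is a $d$-number \cite{Ocodeg}, it has the same valuation $v_q(D)$ at all primes above a rational prime $q$; we normalize $v_q(q)=1$. We say that $\C$ is \emph{mild at $q$} if
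\begin{equation}
q\text{ is unramified in }\KK_1\qquad\text{or}\qquad v_q(D)<\tfrac34,
\end{equation}
and \emph{mild} if it is mild at every prime. Nothing is required at unramified primes. Integral categories are mild, and so are the even parts of the Haagerup, Asaeda--Haagerup, extended Haagerup and 2D2 subfactors (Table~\ref{tab:mild}).

\begin{theoremintro}[Corollary~\ref{cor:discrete}]
Let $c\in\mathbb{R}$ be a limit point of the set of global dimensions of mild spherical fusion categories. Then $1/c$ is a cyclotomic number of trace zero. In particular $c$ is not the global dimension of any fusion category, and every point of this set is isolated.
\end{theoremintro}

Neither the size of $c$ nor the rank is restricted here. For the second question, mildness is needed at finitely many primes only.

\begin{theoremintro}[Theorem~\ref{thm:rank}]
For every $r$ there is a number $B$ with the following property. If $\C$ is a spherical fusion category of rank at most $r$ and $\FPdim(\C)>B$, then some prime $q$ with $q^3\mid D^4$ ramifies in a subfield of $\KK_1$ of conductor at most $B$. In particular there are only finitely many mild spherical fusion categories of each rank.
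\end{theoremintro}

These results do not settle either question in full. We do not treat categories that fail to be mild at a fixed small prime, and we do not prove that limit points of trace zero are absent. Section~\ref{sec:example} indicates where the method stops.

Both theorems follow from a statement about limits of the numbers $x_W=\dim(W)/D$, for $W$ simple in the Drinfeld center (Theorem~\ref{thm:limit}). By the bound of \cite{Sch}, inertia at large primes acts trivially on such limits. At a small prime $q$, an exact identity expresses the action of inertia on $x_W$ through objects whose twist has order divisible by $q$. If $\C$ is mild at $q$, the identity has boundedly many terms, and inertia changes each term by a bounded factor. An induction on the set of primes dividing the order of the twist then shows that $x_W$ is either constant or has a limit of trace zero. Such limits cannot supply a positive share of the class equation, which gives the second theorem. No Diophantine approximation is used, and this is why the field may vary.

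The analysis at a mild prime is modelled on R.\ Brauer's exceptional characters \cite{Brauer}. The same pattern is visible in the modular data computed by D.\ Evans, T.\ Gannon and S.\ Morrison \cite{EG,GM}. The congruence for Frobenius--Schur indicators in Proposition~\ref{prop:integral} is of the kind used to prove Cauchy theorems in \cite{KSZ,NSexp,BNRW}; see also \cite[Section 4]{Li}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:rep} studies the local factors of the modular representation of an arbitrary $\ZC$, and Section~\ref{sec:local} specializes to a mild prime. Section~\ref{sec:thm} proves the limit theorem and deduces discreteness. Section~\ref{sec:example} gives examples, and Section~\ref{sec:rank} treats bounded rank.

\section{The dimension vector}\label{sec:prelim}

Let $V$ be the complexified Grothendieck ring of $\ZC$, with orthonormal basis $\ee_W$ indexed by the simple objects. Inner products are antilinear in the first variable. Let $s=S/D$ be the normalized $S$-matrix, $T=\mathrm{diag}(\theta_W)$ the twist matrix, and $N$ its order. Put $G_1:=\mathrm{Gal}(\KK_1/\Q)$, and let $\sigma_b$ be the automorphism $\zeta_N\mapsto\zeta_N^b$. Write
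\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h_b=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.
\]
We use the following facts; see also \cite[Sections 2 and 3]{Sch}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item There is a unitary representation $\rho$ of $\mathrm{SL}_2(\Z/N)$ on $V$, with entries in $\Q(\zeta_N)$, such that $\rho(\fs)=s$ and $\rho(\ft)=T$ \cite{NScong}. The matrix $s$ is symmetric and $s^2$ is the duality matrix.
\item The matrix $H_b:=\rho(h_b)$ is a signed permutation matrix, and $\sigma_b(s)=H_bs=sH_b^{-1}$ \cite{DLN}. Since $h_b\ft h_b^{-1}=\ft^{b^2}$, the underlying permutation raises twists to the power $b^{-2}$.
\item The \emph{dimension vector} $x:=s\ee_\one$ has nonzero entries $x_W=\dim(W)/D\in\KK_1$. The numbers $1/x_W$ and $Ds_{WY}$ are algebraic integers \cite[Section 3]{ENO}. For $v\in V$ put $\hat v(W):=(sv)_W/x_W$. By the Verlinde formula, $v\mapsto\hat v$ is a ring isomorphism onto the functions on simple objects. So multiplication by $v$ has matrix $s^{-1}\mathrm{diag}(\hat v)s$.
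\item Each irreducible representation $E$ of the Grothendieck ring $K(\C)$ has a totally positive formal codegree $f_E$. There is a simple object $A_E$ of $\ZC$ with trivial twist and $x_{A_E}=1/f_E$, and the \emph{class equation} $\sum_E\dim(E)/f_E=1$ holds \cite[Section 2]{Orank3}.
\item The characters $\sigma(\dim)$ of $K(\C)$, for $\sigma\in G_1$, are distinct, so $|G_1|\le\mathrm{rank}(\C)$. The corresponding objects $A_\sigma$ satisfy $s\ee_{A_\sigma}=\sigma(x)$ \cite[Lemma 2.1]{Sch}. Hence $A_1=\one$ and $H_b^{-1}\ee_{A_\sigma}=\ee_{A_{\sigma_b\sigma}}$.
\end{enumerate}

Let $N_q$ be the $q$-part of $N$. We regard $\Gamma_q:=\mathrm{SL}_2(\Z/N_q)$ as a direct factor of $\mathrm{SL}_2(\Z/N)$, and $(\Z/N_q)^\times$ as a direct factor of $(\Z/N)^\times$. The image of $(\Z/N_q)^\times$ in $G_1$ is the inertia group $I_q$. The factorization gives $s=\prod_qs_q$ and $T=\prod_qT_q$, where factors at different primes commute. The diagonal entry $\theta_q(W)$ of $T_q$ is the $q$-part of $\theta_W$. We call $W$ \emph{$q$-regular} if $\theta_q(W)=1$, and \emph{$q$-singular} otherwise.

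Checking on $\fs$ and $\ft$ shows that $\sigma_b(\rho(g))=\rho(\delta g\delta^{-1})$ for $\delta=\mathrm{diag}(b,1)$. So $\rho(\Gamma_q)$ has entries in $\Q(\zeta_{N_q})$, and $\sigma_b(s_q)=H_bs_q$ for $b\in(\Z/N_q)^\times$. For such $b$, multiplying matrices gives the following identity in $\Gamma_q$, where $1/b$ is the inverse modulo $N_q$:
\begin{equation}\label{eq:bruhat}
\fs\,\ft^{1/b}\,\fs=\ft^{-b}\,h_b\,\fs\,\ft^{-b}.
\end{equation}

\section{The local factors}\label{sec:rep}

In this section $\C$ is an arbitrary spherical fusion category. We begin with the action of inertia on regular objects.

\begin{lemma}\label{lem:difference}
If $W$ is $q$-regular and $b\in(\Z/N_q)^\times$, then
\begin{equation}\label{eq:difference}
\sigma_b(x_W)-x_W=\sum_{Y\ q\text{-singular}}(s_q)_{WY}\bigl(\theta_q(Y)^{1/b}-\theta_q(Y)\bigr)\,x_Y .
\end{equation}
If $(s_q)_{WY}\ne0$, then $\theta_p(Y)=\theta_p(W)$ for all primes $p\neq q$.
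\end{lemma}

\begin{proof}
The vector $s_q^{-1}x=\prod_{p\ne q}s_p\,\ee_\one$ is fixed by $T_q$. Applying \eqref{eq:bruhat} to it gives $s_qT_q^{1/b}x=T_q^{-b}\sigma_b(x)$. Take the $W$-coordinate and subtract the case $b=1$. The last claim holds because $s_q$ commutes with $T_p$.
\end{proof}

Next we extend the bound of \cite{Sch}, in a weaker form, to all simple objects. Characters of $G_1$ are regarded as Dirichlet characters, and $\ff(\chi)$ denotes the conductor.

\begin{lemma}\label{lem:large}
Let $\chi$ be a character of $G_1$ and let $p$ be an odd prime dividing $\ff(\chi)$. For every simple object $W$ of $\ZC$,
\begin{equation}
\Bigl|\sum_{\sigma\in G_1}\chi(\sigma)\sigma(x_W)\Bigr|^2\le\frac{2|G_1|}{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
The sum is the $W$-coordinate of $sw$, where $w=\sum_\sigma\chi(\sigma)\ee_{A_\sigma}$. We have $\|w\|^2=|G_1|$, $Tw=w$ and $H_bw=\chi(b)w$.

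Suppose $W$ is $p$-singular. The permutations underlying the $H_b$ move $W$ to at least $(p-1)/2$ objects with distinct twists. Since $sw$ is an eigenvector of every $H_b$, its coordinates at these objects have the same absolute value. The bound follows.

Suppose $W$ is $p$-regular, and put $w'=s_p^{-1}sw$. Then $w'$ is fixed by $T_p$, and the diagonal subgroup of $\Gamma_p$ acts on it by a nontrivial character. By \cite[Lemma 4.1]{Sch}, for any such vector in a unitary representation of $\Gamma_p$, the projection of $s_pw'$ to the $T_p$-fixed subspace has norm at most $p^{-1/2}\|w'\|$. That subspace contains $\ee_W$.
\end{proof}

To make use of \eqref{eq:difference} we need to control the denominators of $s_q$. For a root of unity $\zeta$, let $\epsilon_\zeta\in V$ be the idempotent for which $\hat\epsilon_\zeta$ is the indicator function of $\{W:\theta_q(W)=\zeta\}$.

\begin{proposition}\label{prop:integral}
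The coordinates of the idempotents $\epsilon_\zeta$, and the entries of all matrices in $\rho(\Gamma_q)$, lie in $\Z[\zeta_N,1/q]$.
\end{proposition}

\begin{proof}
Fix a prime $p\ne q$. Let $\mathcal{O}$ be the localization of $\Z[\zeta_N]$ at a prime above $p$, let $\pi$ be a uniformizer, and let $R\subset V$ be the $\mathcal{O}$-span of the simple objects. Choose a power $n>1$ of $p$ with $n\equiv1\pmod{N/N_p}$. Then $a^n\equiv a\pmod\pi$ for all $a\in\mathcal{O}$. Put $g:=sT^ns^{-1}$ and define a linear map $\Psi:V\to V$ by
\begin{equation}
\Psi(v):=T\,g\,\mathrm{diag}(\hat v)\,g^{-1}\ee_\one .
\end{equation}

\noindent\emph{$\Psi$ lifts a power of Frobenius.} Let $X,Y$ be simple objects of $\ZC$. We use the formula of S.-H.\ Ng and P.\ Schauenburg for generalized indicators \cite[Section 2 and Corollary 5.6]{NScong}, applied to the modular category $\ZC$. It says that
\begin{equation}
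\nu^X_n(Y):=\sum_{P,P'}(\theta_P/\theta_{P'})^n\,s_{XP}\,s_{\one P'}\,N_{PP'}^Y
\end{equation}
is the trace of an operator on $\mathrm{Hom}(X,Y^{\otimes n})$ whose $n$th power is $\theta_X^{-1}$. By the Verlinde formula,
\[
\nu_n^X(Y)=\sum_W(sT^ns)_{XW}\,\hat\ee_Y(W^*)\,(sT^{-n}s)_{W\one}=\bigl(g\,\mathrm{diag}(\hat\ee_Y)\,g^{-1}\bigr)_{X\one}.
\]
So the $X$-coordinate of $\Psi(\ee_Y)$ is $\theta_X\nu_n^X(Y)$, an element of $\Z[\zeta_N]$. Every $n$th root of $\theta_X^{-1}$ is congruent to $\theta_X^{-1}$ modulo primes above $p$. Hence this coordinate is congruent to $\dim\mathrm{Hom}(X,Y^{\otimes n})$. As $R/\pi R$ is commutative of characteristic $p$, we conclude that
\begin{equation}\label{eq:frob}
\Psi(R)\subseteq R\qquad\text{and}\qquad\Psi(v)\equiv v^n\pmod{\pi R}\quad\text{for all }v\in R.
\end{equation}

\noindent\emph{$\Psi$ fixes $\epsilon_\zeta$.} The element $\mathfrak{l}:=\fs\ft\fs^{-1}=\fs^{-1}\ft\fs$ satisfies the braid relation $\mathfrak{l}\ft\mathfrak{l}^{-1}=\ft^{-1}\mathfrak{l}\ft$. Since $g=\rho(\mathfrak{l})^n$ and $n\equiv1\pmod{N_q}$, we get $gT_q^jg^{-1}=T^{-1}(s^{-1}T_q^js)T$ for all $j$. So if $\mathrm{diag}(\hat v)=T_q^j$, then $\Psi(v)=s^{-1}\mathrm{diag}(\hat v)s\,\ee_\one=v$. By linearity $\Psi(\epsilon_\zeta)=\epsilon_\zeta$.

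\noindent\emph{Conclusion.} The coordinates of $\epsilon_\zeta$ lie in $\Q(\zeta_N)$. Let $j\ge0$ be least with $v:=\pi^j\epsilon_\zeta\in R$. If $j>0$, then \eqref{eq:frob} gives
\[
v=\Psi(v)\equiv v^n=\pi^{j(n-1)}v\equiv0\pmod{\pi R},
\]
contrary to the choice of $j$. Thus $\epsilon_\zeta\in R$. The matrix $s^{-1}T_qs$ is multiplication by $\sum_\zeta\zeta\epsilon_\zeta$, so it has entries in $\mathcal{O}$. Together with $T_q$ it generates the finite group $\rho(\Gamma_q)$.
\end{proof}

\section{The local computation}\label{sec:local}

Throughout this section $q$ ramifies in $\KK_1$ and $\C$ is mild at $q$. Put $e:=|I_q|$.

\begin{lemma}\label{lem:level}
Either $e=2$, $q\geq3$ and $v_q(D)=\frac12$, or $e=3$, $q\ge7$ and $v_q(D)=\frac23$. In both cases $N_q=q$.
\end{lemma}

\begin{proof}
Let $\alpha$ lie in the inverse different of $\KK_1$. The element $\sum_X\mathrm{Tr}(\alpha\dim X)[X]$ of $K(\C)$ has dimension $\alpha D$, by orthogonality of the characters $\sigma(\dim)$. So $\alpha D$ is integral, and $D$ lies in the different. The different has valuation $1-1/e$ if the ramification is tame, and valuation at least $1$ otherwise. Since $v_q(D)<\frac34$, the ramification is tame and $e\le3$. Then $e\mid q-1$, and $v_q(D)\in\frac1e\Z$ forces $v_q(D)=1-1/e$.

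Certainly $q\mid N$. Suppose that some $\theta_q(W)=\zeta$ has order $q^a$ with $a\geq2$, and put
\[
\mu(\zeta):=\sum_{\theta_q(Y)=\zeta}x_Y^2>0 .
\]
This is the $\one$-coordinate of $\epsilon_\zeta$, so it is integral away from $q$ by Proposition~\ref{prop:integral}. Also $D^2\mu(\zeta)$ is integral. By (F2), the conjugates of $\mu(\zeta)$ are the positive numbers $\mu(\zeta^{b^2})$. Their geometric mean, and hence their arithmetic mean, is therefore at least $q^{-2v_q(D)}$. There are at least $q(q-1)/2$ distinct roots of unity $\zeta^{b^2}$. Since $\|x\|=1$ and $x_\one\neq0$, we obtain $q(q-1)/2<q^{2v_q(D)}$. This fails in both cases.
\end{proof}

\begin{lemma}\label{lem:rows}
The entries of $s_q$ have valuation at least $-v_q(D)$ at the prime above $q$. They belong to a finite subset of $\Q(\zeta_q)$ depending only on $q$, and each row has at most $q^2$ nonzero entries.
\end{lemma}

\begin{proof}
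We have $s_q=s\prod_{p\ne q}s_p^{-1}$. The matrix $Ds$ is integral, and each $s_p^{-1}$ is integral at $q$ by Proposition~\ref{prop:integral}. This proves the first claim. By the same proposition, $qs_q$ then has entries in $\Z[\zeta_q]$. All Galois conjugates of $s_q$ are unitary, so all conjugates of these entries have absolute value at most $q$, which leaves finitely many possibilities. A nonzero algebraic integer has mean square at least $1$ over its conjugates. Hence a row of $qs_q$ has at most $q^2$ nonzero entries.
\end{proof}

\begin{lemma}\label{lem:rigid}
There is a constant $c_q$, depending only on $q$, such that $|\sigma(x_W)|\le c_q|x_W|$ for all $q$-singular $W$ and all $\sigma\in I_q$.
\end{lemma}

\begin{proof}
Regard the characters of $I_q$ as characters of $(\Z/q)^\times$, and put $y:=(s_q)_{\one\one}$. By (F5) and $\sigma_b(s_q)=H_bs_q$, the action of $(\Z/q)^\times$ on $y$ factors through $I_q$, and $(s_q)_{A_\sigma A_\tau}=\sigma\tau(y)$ for $\sigma,\tau\in I_q$. For a character $\chi$ of $I_q$ define
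\[
u_\chi:=\sum_{\sigma\in I_q}\chi(\sigma)\ee_{A_\sigma},\qquad
z^\chi_W:=(su_\chi)_W=\sum_{\sigma\in I_q}\chi(\sigma)\sigma(x_W),\qquad
\gamma_\chi:=\sum_{\sigma\in I_q}\chi(\sigma)\sigma(y).
\]
Then $H_bu_\chi=\chi(b)u_\chi$ and $\langle u_{\bar\psi},s_qu_\chi\rangle=e\gamma_\chi\delta_{\psi,\chi}$. Let $k\not\equiv0\pmod q$. Using \eqref{eq:bruhat} with $b=1/k$, and $\fs^{-1}=h_{-1}\fs$ in $\Gamma_q$, we find
\[
\langle su_{\bar\psi},T_q^ksu_\chi\rangle=\langle u_{\bar\psi},H_{-1/k}\,s_qu_\chi\rangle=e\gamma_\chi\,\chi(-k)\,\delta_{\psi,\chi}.
\]
For $k=0$ the left side is $e\,\delta_{\bar\psi,\chi}$. Fourier inversion gives, for every $q$th root of unity $\zeta\ne1$,
\begin{equation}\label{eq:gram}
\sum_{\theta_q(W)=\zeta}z_W^\psi z_W^\chi=\frac eq\Bigl(\delta_{\bar\psi,\chi}+\delta_{\psi,\chi}\,\gamma_\chi\sum_{k\ne0}\chi(-k)\zeta^{-k}\Bigr).
\end{equation}

\noindent\emph{The trivial character.} The number $\gamma_1$ is rational, is integral away from $q$, and has valuation greater than $-1$ at $q$. So $\gamma_1\in\Z$, and $|\gamma_1|\le1$ because $s_q$ is unitary. Each $z^1_W$ lies in a field unramified at $q$ and has valuation greater than $-1$, so it is integral at $q$. By \eqref{eq:gram},
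\[
\sum_{\theta_q(W)=\zeta}(z_W^1)^2=\frac{e(1-\gamma_1)}{q}.
\]
Thus $q$ divides $1-\gamma_1\in\{0,1,2\}$, and $\gamma_1=1$. Since the $z^1_W$ are real, $z^1_W=0$ for all $q$-singular $W$. If $e=2$, this says that $\sigma(x_W)=\pm x_W$, and we are done.

\noindent\emph{Cubic characters.} Let $e=3$, let $\tau$ generate $I_q$, and let $\chi\ne1$. The number
\[
|\gamma_\chi|^2=\sum_{\sigma\in I_q}\sigma\bigl(y^2-y\,\tau(y)\bigr)
\]
is rational, is integral away from $q$, and has valuation at least $-\frac43$ at $q$. So $q|\gamma_\chi|^2\in\Z$. It is nonzero, since otherwise $y=\gamma_1/3=\frac13$ would not be integral at $3$. The Gauss sum in \eqref{eq:gram} has absolute value $\sqrt q$, so
\[
\Bigl|\sum_{\theta_q(W)=\zeta}(z^\chi_W)^2\Bigr|=\frac3q\sqrt q\,|\gamma_\chi|\ \ge\ \frac3q=\sum_{\theta_q(W)=\zeta}|z^\chi_W|^2 .
\]
Equality therefore holds in the triangle inequality, and every nonzero $(z^\chi_W)^2$ has the same argument as the sum on the left. By \eqref{eq:gram} and Lemma~\ref{lem:rows}, that sum lies in a finite set depending only on $q$. Finally, $z^1_W=0$ gives
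\[
3\sigma(x_W)=\overline{\chi(\sigma)}\,z_W^\chi+\chi(\sigma)\,\overline{z_W^\chi}.
\]
So $z^\chi_W\ne0$, and $\sigma(x_W)/x_W$ is determined by $\chi(\sigma)$ and the argument of $(z^\chi_W)^2$. It takes finitely many values for each $q$.
\end{proof}

\section{The theorem and its corollaries}\label{sec:thm}

Fix a nonprincipal ultrafilter on $\mathbb{N}$. Limits are taken along it, and ``almost all $n$'' means all $n$ in one of its members. A sequence taking finitely many values is then \emph{almost constant}, that is, constant for almost all $n$.

Let $(\C_n)$ be a sequence of spherical fusion categories whose fields $\KK_1(\C_n)$ have bounded degree. Let $\KK_\infty$ be the field of numbers that lie in $\KK_1(\C_n)$ for almost all $n$. The degree bound shows that $\KK_\infty$ is a number field, and so it is contained in almost all $\KK_1(\C_n)$. Let $Q$ be the set of primes ramified in $\KK_\infty$, and let $m$ be their product.

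\begin{theorem}\label{thm:limit}
Suppose that almost all $\C_n$ are mild at every $q\in Q$. For each $n$ let $W_n$ be a simple object of $\mathcal{Z}(\C_n)$. Then either $x_{W_n}$ is almost constant, or $\lim x_{W_n}$ is an element of $\Q(\zeta_m)$ of trace zero.
\end{theorem}

\begin{proof}
We may assume that every $\C_n$ is mild at the primes in $Q$ and that $\KK_\infty\subseteq\KK_1(\C_n)$. By Lemma~\ref{lem:level}, $N_q=q$ for $q\in Q$. Hence $\KK_\infty\subseteq\Q(\zeta_m)$, and $U:=(\Z/m)^\times$ is a direct factor of $(\Z/N)^\times$ for every $n$. For $P\subseteq Q$ put $U_P:=\prod_{q\in P}(\Z/q)^\times\subseteq U$. To a sequence $W=(W_n)$ we attach the function
\[
\varphi_W:U\to[-1,1],\qquad \varphi_W(b):=\lim\sigma_b(x_{W_n}),
\]
and the set $P(W)$ of primes $q\in Q$ such that almost all $W_n$ are $q$-singular.

\noindent\emph{Step 1: if $\varphi_W$ has no zero, then $x_{W_n}$ is almost constant.} Consider the characters of $G_1(\C_n)$ that do not factor through $\mathrm{Gal}(\KK_\infty/\Q)$. Their conductors tend to infinity, because there are finitely many characters of each conductor. Their orders are bounded, so the largest prime factors of these conductors also tend to infinity. By Lemma~\ref{lem:large} and Fourier inversion on $G_1(\C_n)$,
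\[
|\sigma(x_{W_n})-\sigma'(x_{W_n})|\to0,
\]
uniformly over pairs $\sigma,\sigma'$ that agree on $\KK_\infty$. Every $\sigma$ agrees on $\KK_\infty$ with some $\sigma_b$, $b\in U$. So if $\varphi_W$ has no zero, all conjugates of $x_{W_n}$ are bounded away from $0$ for almost all $n$. The algebraic integers $1/x_{W_n}$ then have bounded degree and bounded conjugates. Thus $x_{W_n}$ is almost constant, equal to some $\xi\in\KK_\infty$, and $\varphi_W(b)=\sigma_b(\xi)$.

\noindent\emph{Step 2: the induction.} Call a function $\varphi:U\to\Q(\zeta_m)$ \emph{$P$-equivariant} if $\varphi(ab)=\sigma_a(\varphi(b))$ for all $a\in U_P$ and $b\in U$. Sums, products and translates of such functions are again $P$-equivariant. We prove the following claim by downward induction on $P(W)$.
\begin{quote}
The function $\varphi_W$ takes values in $\Q(\zeta_m)$ and is $P(W)$-equivariant. If it has a zero, then all of its values have trace zero.
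\end{quote}
Together with Step 1, the claim proves the theorem.

Put $P=P(W)$ and $(\Delta_a\varphi)(b):=\varphi(ab)-\varphi(b)$. Let $q\in Q\setminus P$ and $a\in U_{\{q\}}$. By Lemmas~\ref{lem:difference} and~\ref{lem:rows}, for almost all $n$ we have
\[
\sigma_a(x_{W_n})-x_{W_n}=\sum_{i=1}^k\lambda_i\,x_{Y^i_n}.
\]
Here $k\le q^2$ and $\lambda_i\in\Q(\zeta_q)$ do not depend on $n$, and $P(Y^i)=P\cup\{q\}$. Applying $\sigma_b$ and passing to the limit gives
\[
(\Delta_a\varphi_W)(b)=\sum_{i=1}^k\sigma_b(\lambda_i)\,\varphi_{Y^i}(b).
\]
By induction, $\Delta_a\varphi_W$ is $(P\cup\{q\})$-equivariant. Its values have trace zero, because
\[
\sum_{a'\in U_{\{q\}}}\sigma_{a'}\bigl((\Delta_a\varphi_W)(b)\bigr)=\sum_{a'\in U_{\{q\}}}\bigl(\varphi_W(aa'b)-\varphi_W(a'b)\bigr)=0 .
\]
For arbitrary $a\in U_{Q\setminus P}$, the function $\Delta_a\varphi_W$ is a telescoping sum of translates of functions of this kind. So it is $P$-equivariant, and its values have trace zero. This also holds, trivially, when $P=Q$.

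If $\varphi_W$ has no zero, the claim follows from Step 1. Suppose then that $\varphi_W(b_0)=0$. By (F2), each conjugate of $x_{W_n}$ has the form $\pm x_Y$, where $Y$ is singular at the same primes as $W_n$. So Lemma~\ref{lem:rigid}, applied at each prime of $P$, gives $\varphi_W(a'b_0)=0$ for all $a'\in U_P$. Every element of $U$ has the form $aa'b_0$ with $a\in U_{Q\setminus P}$ and $a'\in U_P$, and
\[
\varphi_W(aa'b_0)=(\Delta_a\varphi_W)(a'b_0)=\sigma_{a'}\bigl((\Delta_a\varphi_W)(b_0)\bigr).
\]
Hence $\varphi_W$ is $P$-equivariant and its values have trace zero.
\end{proof}

\begin{corollary}\label{cor:discrete}
Let $c\in\mathbb{R}$ be a limit point of the set of global dimensions of mild spherical fusion categories. Then $1/c$ is a cyclotomic number of trace zero. In particular $c$ is not the global dimension of any fusion category, and every point of this set is isolated.
\end{corollary}

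\begin{proof}
Choose mild categories $\C_n$ with $\dim(\C_n)\ne c$ and $\dim(\C_n)\to c$. For any spherical fusion category, \cite[Theorem 5.1]{Sch} states that $|\sum_{\sigma\in G_1}\chi(\sigma)/\sigma(D)|\le\ff(\chi)^{-1/2}$ for all characters $\chi$ of $G_1$. Averaging over $\chi$ gives
\[
\frac1D\le\frac1{|G_1|}\sum_\chi\ff(\chi)^{-1/2}.
\]
The right side tends to $0$ as $|G_1|\to\infty$, since each conductor belongs to finitely many characters. So the fields $\KK_1(\C_n)$ have bounded degree. Apply Theorem~\ref{thm:limit} with $W_n=\one$. The sequence $1/\dim(\C_n)$ is not almost constant, so $1/c$ has trace zero. Global dimensions of fusion categories are totally positive \cite[Section 2]{ENO}, and $c$ is not.
\end{proof}

\begin{note}
The proof uses mildness only at the primes in $Q$. So if global dimensions of arbitrary spherical fusion categories accumulate at $c$, and $1/c$ is not a cyclotomic number of trace zero, then there are a fixed number field $\KK$ and a fixed prime $q$ ramified in $\KK$ such that $\KK\subseteq\KK_1$ and $q^3\mid D^4$ for infinitely many of the categories.
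\end{note}

\section{Examples}\label{sec:example}

Table~\ref{tab:mild} lists some mild categories; in each case a single prime ramifies. Here $\phi=\frac12(1+\sqrt5)$. More generally, a Haagerup--Izumi category for a group of odd order $n$ has global dimension $n\sqrt{n^2+4}$ times a unit, and is mild when $n^2+4$ is square-free.

\begin{table}[h]
\centering\small
\begin{tabular}{llcc}
\toprule
category & $D$ & $q$ & $v_q(D)$\\
\midrule
Yang--Lee category $\mathcal{YL}$ & $\sqrt5\,\phi^{-1}$ & $5$ & $1/2$\\
even part of 2D2 & $4\sqrt5\,\phi^3$ & $5$ & $1/2$\\
even parts of Haagerup & $\frac32\sqrt{13}\,(3+\sqrt{13})$ & $13$ & $1/2$\\
even parts of Asaeda--Haagerup & $8\sqrt{17}\,(4+\sqrt{17})$ & $17$ & $1/2$\\
$\C(\mathfrak{sl}_2,5)_{\mathrm{ad}}$ & cubic, of norm $7^2$ & $7$ & $2/3$\\
even parts of extended Haagerup & cubic, of norm $5^3\cdot13^2$ & $13$ & $2/3$\\
\bottomrule
\end{tabular}
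\caption{Some mild spherical fusion categories.}
\label{tab:mild}
\end{table}

The center of $\mathcal{YL}$ has dimension vector $x=(\phi,-1,-1,\phi^{-1})/\sqrt5$. Its two middle objects are $5$-singular, and the nontrivial automorphism $\sigma$ of $\Q(\sqrt5)$ changes the sign of their entries, as in Lemma~\ref{lem:rigid}. The difference $x_\one-\sigma(x_\one)=1/\sqrt5$ is a multiple of these entries, as in Lemma~\ref{lem:difference}.

The numbers $D_j=\sqrt5\,(1-\phi^{-2j})$ of \cite{Sch} illustrate the second alternative of Theorem~\ref{thm:limit}. They have $v_5(D_j)=\frac12$ for odd $j$, and they satisfy $1/D_j-1/\sigma(D_j)=1/\sqrt5$. As $j\to\infty$ the conjugate $1/\sigma(D_j)$ tends to $0$. The constant difference then determines the other limit, $1/\sqrt5$, which has trace zero. Theorem~\ref{thm:limit} says that every nonconstant mild sequence behaves in a similar way. It does not exclude such sequences.

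Lemma~\ref{lem:rigid} is the main obstacle to going further. Let $Y$ be a $5$-singular object of $\mathcal{Z}(\mathcal{YL})$. In the center of $\mathcal{YL}\boxtimes\C$, the object $Y\boxtimes\one$ is $5$-singular and its entry is $-1/(\sqrt5\,D)$. So without mildness, the conjugates of a singular entry can be as unbalanced as those of a global dimension. Correspondingly, the numbers $D_j^2$ with $j$ odd have valuation $1$ at $5$ and converge to the totally positive number $5$.

\section{Spherical fusion categories of bounded rank}\label{sec:rank}

We now combine Theorem~\ref{thm:limit} with the class equation.

\begin{theorem}\label{thm:rank}
For every $r$ there is a number $B$ with the following property. If $\C$ is a spherical fusion category of rank at most $r$ and $\FPdim(\C)>B$, then some prime $q$ with $q^3\mid D^4$ ramifies in a subfield of $\KK_1$ of conductor at most $B$. In particular there are only finitely many mild spherical fusion categories of each rank, up to equivalence.
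\end{theorem}

\begin{proof}
Suppose that no such $B$ exists. For each $n$ choose $\C_n$ of rank at most $r$ with $\FPdim(\C_n)>n$, mild at every prime that ramifies in a subfield of $\KK_1(\C_n)$ of conductor at most $n$. By (F5) the fields $\KK_1(\C_n)$ have degree at most $r$. The hypothesis of Theorem~\ref{thm:limit} holds as soon as $n$ exceeds the conductor of $\KK_\infty$.

For almost all $n$, the ring $K(\C_n)$ has the same number $k\le r$ of irreducible representations, with the same dimensions $d_1,\dots,d_k$. Let $f_{n,1},\dots,f_{n,k}$ be their formal codegrees. Number them so that the first belongs to the Frobenius--Perron character; then $f_{n,1}=\FPdim(\C_n)$. Let $J$ be the set of indices $i$ for which $f_{n,i}$ is almost constant. Then $1\notin J$. For almost all $n$ the number
\[
\beta:=1-\sum_{i\in J}\frac{d_i}{f_{n,i}}=\sum_{i\notin J}\frac{d_i}{f_{n,i}}
\]
does not depend on $n$. The second expression is a nonempty sum of totally positive numbers, so $\beta$ has positive trace. On the other hand,
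\[
\beta=\sum_{i\notin J}d_i\lim\frac1{f_{n,i}},
\]
and each of these limits has trace zero by (F4) and Theorem~\ref{thm:limit}. This is a contradiction.

For the last statement, a mild category of rank $r$ has Frobenius--Perron dimension at most $B$. There are finitely many fusion rings satisfying this bound, and each has finitely many categorifications by Ocneanu rigidity \cite[Theorem 2.28]{ENO}.
\end{proof}

\begin{note}
An arbitrary fusion category of rank $r$ and global dimension $D$ has a sphericalization of rank $2r$ and global dimension $2D$ \cite[Remark 3.1]{ENO}. So the conclusions on discreteness and on rank-finiteness also hold for all fusion categories whose sphericalization is mild.
\end{note}

\end{document}
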